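# The clique-isodiametric problem for large-distance graphs in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set $A\subset\mathbb R^d$ is $K_k$-free if it has no $k$ points at pairwise distances greater than $2$. Doležal, Hladký, Kolář, Mitsis, Pelekis and Vlasák asked for the largest volume of such a set, and found it for $d=2$, $k=3$. We solve the problem for every $k\ge3$ and every $d\ge Ck\log^2k$: the unique extremal set is a ball of radius $\sqrt{2(k-1)/k}$. The range of $d$ is optimal up to a factor $O(\log^2k)$. For all $d\ge k-1$ we show that this ball is optimal up to a factor polynomial in $k$.

## 1 Prologue, related work and main results

Our starting point is a classical fact. We write $\lambda_d$ for Lebesgue measure, $D(p,r)$ and $S(p,r)$ for the closed ball and the sphere with centre $p$ and radius $r$, and $\omega_d$ for the volume of the unit ball.

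**Theorem 1.1 (Isodiametric inequality, see [13]).** *A measurable set $A\subset\mathbb R^d$ of diameter at most $2$ has $\lambda_d(A)\le\omega_d$, with equality only for a unit ball, up to a null set.*

In the language of graphs, Theorem 1.1 forbids an edge. We study what happens when, as in Turán's theorem, a larger clique is forbidden.

### 1.1 Large-distance graphs

The *large-distance graph* $\mathcal G_A$ joins two points of $A$ when their distance exceeds $2$. We call $A$ *$K_k$-free* if $\mathcal G_A$ has no clique of order $k$. The quantity $e(\mathcal G_A)$ is half the $\lambda_{2d}$-measure of the set of adjacent ordered pairs.

**Problem 1.2 (Clique-isodiametric problem [4]).** Determine $\mathfrak V_{d,k}=\sup\lambda_d(A)$ and $\mathfrak E_{d,k}=\sup e(\mathcal G_A)$, taken over measurable $K_k$-free sets $A\subset\mathbb R^d$.

The planar volume problem goes back to Pelekis [12]. The closest earlier result is the following.

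**Theorem 1.3 (Doležal, Hladký, Kolář, Mitsis, Pelekis, Vlasák [4]).** *$\mathfrak V_{2,3}=2\pi$ and $\mathfrak E_{2,3}=\pi^2$.*

We know of no other solved case with $d\ge2$ and $k\ge3$. The general bound in [4] is $\mathfrak V_{d,k}\le(k-1)2^d\omega_d$. That paper also observes that for $k=3$ and $d\ge5$ a ball of radius $2/\sqrt3$ beats two unit balls, but offers no conjecture in high dimensions. Bollobás [3] considered a spherical analogue, but his main result was withdrawn (see [12]).

For real $k\ge2$ put
$$r_k=\sqrt{2(k-1)/k}.$$
Since $\sum_{i<j}|x_i-x_j|^2\le k\sum_i|x_i|^2$, every clique $x_1,\dots,x_k$ satisfies
$$\sum_i|x_i|^2>kr_k^2.\tag{1.1}$$
Thus a ball of radius $r_k$ is $K_k$-free. Our first result says that it is nearly optimal as soon as a regular simplex on $k$ vertices fits in $\mathbb R^d$.

**Theorem 1.4.** *If $3\le k\le d+1$, then $r_k^d\omega_d\le\mathfrak V_{d,k}\le dk^5r_k^d\omega_d$.*

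Our main result is exact.

**Theorem 1.5.** *There is an absolute constant $C$ such that, for all $k\ge3$ and $d\ge Ck\log^2k$,*
$$\mathfrak V_{d,k}=\Big(\frac{2(k-1)}k\Big)^{d/2}\omega_d .$$
*Moreover, every extremal set is a ball of radius $r_k$ with a null set removed.*

Together, the two theorems determine $\mathfrak V_{d,k}$ within a factor $O(k^6\log^2k)$ for all $d\ge k-1$.

**Remark 1.6.** The conclusion of Theorem 1.5 fails for $d\le(k-2)\log4$. Indeed, put $a=\lfloor(k+1)/2\rfloor$. Two distant balls of radius $r_a$ form a $K_k$-free set. Also $r_a^2/r_k^2\ge(k-2)/(k-1)>e^{-1/(k-2)}$, so $2r_a^d>r_k^d$.

Theorem 1.5 rests on a local inequality.

**Theorem 1.7 (Local clique-isodiametric inequality).** *There are absolute constants $\eta,c\in(0,1)$ with the following property. Let $k\ge3$ and $m=4k$. If $Q\subset\mathbb R^m$ is compact and $K_k$-free and has circumradius $R\le r_{k+\eta}$, then*
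$$\lambda_m(Q)\le\big(1-ck^{-3}(R-r_k)_+^4\big)\,r_k^m\omega_m.$$
*In particular, $\lambda_m(Q)<r_k^m\omega_m$ unless $Q$ is a ball of radius $r_k$.*

### 1.2 Organisation of the paper

Section 2 proves Theorem 1.4. Section 3 derives Theorem 1.5 from Theorem 1.7, which is proved in Section 4. Section 5 discusses edges and the cases left open.

A $K_k$-free set is covered by $k-1$ balls of radius $2$, centred at the points of a maximal clique. Its closure and its orthogonal projections are also $K_k$-free. We may therefore work with compact sets.

The letters $c,C$ and the $O(\cdot)$ notation refer to positive absolute constants, which may change from line to line. We abbreviate $r=r_k$, $r'=r_{k-1}$, $B=D(0,r)$ and $\gamma_0=-1/(k-1)$, so that
$$2r^2(1-\gamma_0)=4,\qquad r'^2=r^2(1-\gamma_0^2).\tag{1.2}$$
The *volume radius* of $A\subset\mathbb R^n$ is $\operatorname{vr}(A)=(\lambda_n(A)/\omega_n)^{1/n}$.

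The unit sphere $\mathbb S^{n-1}$ carries the uniform probability measure $\mu$. By *concentration* we mean the bound $\mu\{|f-\mathbb Ef|>t\}\le Ce^{-cnt^2}$ for $1$-Lipschitz $f$, see [10]. A *random simplex* is a uniformly random $k$-tuple of unit vectors with all pairwise inner products equal to $\gamma_0$. Finally, $h_K$ is the support function of $K$, and $M(K)=\mathbb Eh_K$. Urysohn's inequality states that $\operatorname{vr}(K)\le M(K)$.

## 2 Proof of Theorem 1.4

We find in $A$ the extreme points of a convex body whose curvature function is bounded below. The argument is modelled on Aleksandrov's variational treatment of the Minkowski problem.

**Lemma 2.1.** *Let $d\ge2$, let $A\subset\mathbb R^d$ be compact and $K_k$-free, and suppose $\Theta:=\lambda_d(A)/(2dk\omega_d)>0$. There is a measurable map $x:\mathbb S^{d-1}\to A$ such that, for every $s>0$:*

*(a) $\mu\{u:|x(u)-o|\le s\}\le s^{d-1}/\Theta$ for every $o\in\mathbb R^d$;*

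*(b) if $u,u'$ is a uniformly random pair of unit vectors at a given angle in $(0,\pi)$, then*
$$\mathbb P\big(\langle x(u)-x(u'),u-u'\rangle\le s|u-u'|^2\big)\le(s^{d-1}/\Theta)^{1/2}.$$

*Proof.* Choose $p$ such that $X=A\cap D(p,2)$ has measure at least $\lambda_d(A)/k$. Maximize $\lambda_d(X\cap K)/M(K)$ over compact convex sets $K\subset D(p,2)$ with more than one point. The ratio is upper semicontinuous, and by Urysohn's inequality it tends to $0$ as $M(K)\to0$. So a maximizer $K$ exists, with ratio $\Lambda\ge\lambda_d(X)/2\ge d\omega_d\Theta$.

As $M$ is strictly monotone, $K=\operatorname{conv}(X\cap K)$. Write $h=h_K$. For almost every $u$, the gradient $x(u)=\nabla h(u)$ exists and is an extreme point of $K$, so it lies in $A$.

For continuous $f\ge0$ on the sphere, let $K_t=\{y:\langle y,u\rangle\le h(u)-tf(u)\text{ for all }u\}$. For small $t>0$, maximality gives
$$\lambda_d(K\setminus K_t)\ge\lambda_d(X\cap K)-\lambda_d(X\cap K_t)\ge\Lambda\big(M(K)-M(K_t)\big)\ge\Lambda t\,\mathbb Ef.$$
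By Aleksandrov's variational lemma [13], the left side equals $t\int f\,dS_K+o(t)$, where $S_K$ is the surface area measure. Hence
$$S_K\ge d\omega_d\Theta\,\mu.\tag{2.1}$$
The set $\partial K\cap D(o,s)$ has area at most $d\omega_ds^{d-1}$, by monotonicity of surface area for convex sets. This proves (a).

By Aleksandrov's theorems (see [13]), $h$ is twice differentiable at almost every $u$, and the determinant of $H_u=\nabla^2h(u)|_{u^\perp}$ is the density of the absolutely continuous part of $S_K$ with respect to area. So (2.1) gives $\det H_u\ge\Theta$ almost everywhere. Computing the volume of an ellipsoid in polar coordinates, we obtain
$$\mathbb E_v\langle H_uv,v\rangle^{-(d-1)/2}=(\det H_u)^{-1/2}\le\Theta^{-1/2},\tag{2.2}$$
where $v$ is a uniform unit vector in $u^\perp$.

Let $e_1,e_2$ be a random orthonormal pair, let $w_\theta=e_1\cos\theta+e_2\sin\theta$, and take $u=w_\alpha$, $u'=w_{-\alpha}$ with $0<\alpha<\pi/2$. For $q(\theta)=h(w_\theta)$ we have $\langle x(w_\theta),e_2\rangle=q\sin\theta+q'\cos\theta$. The distributional derivative of this function is $(q+q'')\cos\theta$. Here $q+q''$ is a nonnegative measure, and almost surely its absolutely continuous part has density $\langle H_{w_\theta}\dot w_\theta,\dot w_\theta\rangle$. Therefore
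$$Y:=\frac{\langle x(u)-x(u'),u-u'\rangle}{|u-u'|^2}\ge\int_{-\alpha}^{\alpha}\langle H_{w_\theta}\dot w_\theta,\dot w_\theta\rangle\,\frac{\cos\theta\,d\theta}{2\sin\alpha}.$$
Jensen's inequality and (2.2) give $\mathbb EY^{-(d-1)/2}\le\Theta^{-1/2}$. Markov's inequality now gives (b). ∎

*Proof of Theorem 1.4.* Let $u_1,\dots,u_k$ be a random simplex, so that $|u_i-u_j|=2/r$. Some pair has $|x(u_i)-x(u_j)|\le2$, and for this pair the event in (b) occurs with $s=r$. Thus $1\le\binom k2(r^{d-1}/\Theta)^{1/2}$, which gives $\lambda_d(A)\le dk^5r^d\omega_d$. ∎

## 3 Proof of Theorem 1.5

Call $(d,k)$ *rigid* if every compact $K_k$-free set $A\subset\mathbb R^d$ with $\operatorname{vr}(A)\ge r$ is a ball of radius $r$. We must prove rigidity for $d\ge Ck\log^2k$. Section 3.1 collects tools and does not use Theorem 1.7. From Section 3.2 on, we take that theorem as given.

### 3.1 Projections, outliers and slices

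Write $\pi_E$ for the orthogonal projection onto $E$. Part (a) below is a logarithmic form of the mean shadow inequality of Karasev, Petrunin and Plakhov [6]. The link with capacity is also known [8, 15]. We include the short derivation.

**Lemma 3.1.** *Let $A\subset\mathbb R^d$ be compact and of positive measure, and let $E$ be a uniformly random subspace of dimension $m\ge2$.*

*(a) $\mathbb E\log\operatorname{vr}(\pi_EA)\ge\log\operatorname{vr}(A)$.*

*(b) Suppose that $\operatorname{vr}(A)\ge r$ and that, almost surely, $\pi_EA$ either has volume radius less than $r$ or is a ball of radius $r$. Then $A$ is a ball of radius $r$.*

*In particular, if $(m,k)$ is rigid, then so is $(d,k)$ for every $d\ge m$.*

*Proof.* (a) By iteration we may assume $m=d-1$. For a probability measure $\nu$, put $I(\nu)=\iint|x-y|^{1-d}\,d\nu\,d\nu$. Plancherel's theorem and polar coordinates give $\mathbb E\|\pi_E\nu\|_{L^2(E)}^2=c_dI(\nu)$, with $c_d$ depending only on $d$.

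Let $A^*$ be a ball of the same volume as $A$. The isocapacitary inequality [9] says that the infimum of $I$ over measures on $A$ is at most the infimum over measures on $A^*$. Let $\nu^*$ be the projection onto $A^*$ of the uniform measure on a sphere of the same radius in $\mathbb R^{d+1}$. By Archimedes' theorem, $\pi_E\nu^*$ is uniform on $\pi_EA^*$. For $\nu$ on $A$, Cauchy–Schwarz gives $1/\lambda_m(\pi_EA)\le\|\pi_E\nu\|_2^2$. Hence
$$\mathbb E\frac1{\lambda_m(\pi_EA)}\le c_dI(\nu^*)=\frac1{\omega_m\operatorname{vr}(A)^m},$$
and Jensen's inequality proves (a).

(b) By (a), almost every projection is a ball of radius $r$. So $A$ has width $2r$ in every direction, and therefore diameter $2r$. Theorem 1.1 finishes the proof. ∎

Next we show that a single point outside $B$ forces a loss of volume inside it.

**Lemma 3.2.** *Let $3\le k\le n\le4k^2$ and $0<\epsilon\le1/k$. If a compact $K_k$-free set $A\subset\mathbb R^n$ has a point $p$ with $|p|\ge r+\epsilon$, then $\lambda_n(B\setminus A)\ge c\epsilon^2k^{-1}\lambda_n(B)$.*

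*Proof.* Put $u=p/|p|$ and $z=r/(k-1)$. By (1.2), $z^2+r'^2=r^2$ and $(r+z)^2+r'^2=4$. Consider the points $-au+bv$, where $v\perp u$ is a unit vector,
$$z-\epsilon<a<z-\epsilon/2,\qquad r'<b<r'+\epsilon/(8k).$$
They lie in $B$, because $a^2\le z^2-\epsilon/(2k)$ and $b^2\le r'^2+\epsilon/(2k)$. All of them are adjacent to $p$. They fill a region of volume at least
$$\frac{\epsilon^2}{16k}(n-1)\omega_{n-1}r'^{\,n-2}\ge c\epsilon^2\lambda_n(B).$$
Fix $a,b$, and let $v$ run through the $k-1$ vertices of a randomly rotated regular simplex centred at $0$ in $u^\perp$. The resulting points form a clique with $p$, so one of them is outside $A$. Thus $A$ misses at least a fraction $1/(k-1)$ of the region. ∎

We now describe the slices used to pass from $k$ to $k-1$.

**Notation 3.3.** Let $Q\subset D(0,3/2)\subset\mathbb R^n$ be compact. We parametrize two radii by volume:
$$s=r(1+\sigma)^{1/n}\in[1,3/2],\qquad t=r(1+\tau)^{1/n}\in[2-s,3/2].$$
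For unit vectors $u,v$, the point $tv$ lies on $S(su,2)$ exactly when $\langle u,v\rangle$ equals
$$\gamma=\frac{s^2+t^2-4}{2st}.$$
Its distance from the line $\mathbb Ru$ is then $b=t\sqrt{1-\gamma^2}=\sqrt{4-z^2}$, where $z=(4+s^2-t^2)/(2s)>0$. In particular $b$ increases with $t$. Define
$$\beta(\sigma,\tau)=(b/r')^{n-1},\qquad \phi_\tau(v)=\mathbf 1_Q(tv)-\mathbf 1_B(tv),$$
$$Z(\sigma,u)=\pi_{u^\perp}\big(Q\cap S(su,2)\big),\qquad\Psi(\sigma,u)=\frac{\lambda_{n-1}(Z(\sigma,u))}{\omega_{n-1}r'^{\,n-1}}.$$
Let $T_\gamma f(u)$ be the mean of $f$ over the unit vectors $v$ with $\langle u,v\rangle=\gamma$.

Polar coordinates in $u^\perp$ give
$$\Psi(\sigma,u)=\beta(\sigma,0)+\int\partial_\tau\beta\;T_\gamma\phi_\tau(u)\,d\tau.\tag{3.1}$$
Direct computation gives
$$\beta=(1+\tau)^{1-1/n}\Big(\frac{1-\gamma^2}{1-\gamma_0^2}\Big)^{\frac{n-1}2},\qquad\partial_\tau\beta=\frac{n-1}n\,\frac{r^n}{r'^{\,n-1}}\,\frac z{st}\,(1-\gamma^2)^{\frac{n-3}2}.\tag{3.2}$$
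At $\sigma=\tau=0$ we have $\gamma=\gamma_0$ and $\partial_s\gamma=\partial_t\gamma=(1-\gamma_0)/r$. At that point, therefore,
$$\beta=1,\qquad\partial_\sigma\beta=a_0:=\frac{n-1}{n(k-2)},\qquad\partial_\tau\beta=(k-1)a_0.\tag{3.3}$$

**Fact 3.4.** *If $Q$ is $K_k$-free and contains $s_1u$ for some $s_1>s$, then $Z(\sigma,u)$ is $K_{k-1}$-free.*

Indeed, each $y\in Q\cap S(su,2)$ has $|y|<2=|y-su|$. By convexity of the distance, $|y-s_1u|>2$.

Let $\Pi_j$ be the projection onto spherical harmonics of degree $j$. By the Funk–Hecke and Laplace formulas [11],
$$T_\gamma=\sum_jG_j(\gamma)\Pi_j,\qquad G_j(\gamma)=\mathbb E\zeta^j,\qquad\zeta=\gamma+i\sqrt{1-\gamma^2}\,W,$$
where $W$ is a coordinate of a uniform point of $\mathbb S^{n-2}$. Thus $G_0=1$ and $G_1=\gamma$. Since $|\zeta|^2\le\min(1,\gamma^2+W^2)$,
$$\sup_{j\ge2}|G_j(\gamma)|\le\gamma^2+\frac1{n-1},\qquad\sup_{j\ge J}|G_j(\gamma)|\le C_J\Big(\gamma^2+\frac1n\Big)^{J/2}.\tag{3.4}$$
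We also have
$$|G_j^{(l)}(\gamma)|\le C\qquad\text{for all }j,\text{ whenever }l\le3,\ |\gamma|\le2/3,\ n\ge12.\tag{3.5}$$
To see this, note that $\binom ji|\zeta|^{j-i}\le(1-|\zeta|)^{-i}$. Hence $|\partial_\gamma^l\zeta^j|\le C(1-|\zeta|)^{-3}\le C(1-W^2)^{-3}$. Finally, $\mathbb E(1-W^2)^{-3}=\frac{(n-3)(n-5)(n-7)}{(n-4)(n-6)(n-8)}\le2$.

### 3.2 A polynomial range

**Lemma 3.5.** *There is an absolute constant $C_1$ such that $(d,k)$ is rigid for all $k\ge2$ and $d\ge C_1k^6$.*

*Proof.* We induct on $k$, starting from Theorem 1.1. Let $k\ge3$, and let $A$ be compact and $K_k$-free with $\operatorname{vr}(A)\ge r$.

If two points of $A$ were at distance more than $4$, their neighbourhoods in $\mathcal G_A$ would cover $A$. Both neighbourhoods are $K_{k-1}$-free, so $r^d\le2r'^{\,d}$. By (1.2) this is false for our $d$. We may thus assume $A\subset D(0,4)$, so that $h=h_A$ is $4$-Lipschitz.

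Put $M=M(A)$, $\epsilon=r_{k+\eta}-r\ge ck^{-2}$ and $\theta=\epsilon/100$. Let $x(u)\in A$ be a support point in direction $u$. By concentration, a random simplex satisfies, with positive probability,
$$h(u_i)\ge M-\theta,\qquad|\langle x(u_i),u_j-\gamma_0u_i\rangle|\le\theta\qquad\text{for all }i\ne j.$$
Then $\langle x(u_i)-x(u_j),u_i-u_j\rangle\ge(M-2\theta)|u_i-u_j|^2$ for all pairs. As $A$ is $K_k$-free, $M\le r+2\theta$.

Let $E$ be a random subspace of dimension $4k$, and let $R(E)$ be the circumradius of $\pi_EA$. Put
$$p_1=\mathbb P(R>r+\epsilon/2),\qquad p_2=\mathbb P(R>r+\epsilon).$$
As in Milman's proof of Dvoretzky's theorem [10], $h\le M+\theta$ on a $\theta$-net of the unit sphere of $E$, except with probability $C(3/\theta)^{4k}e^{-c\theta^2d}\le1/2$. In that case $R\le M+5\theta\le r+\epsilon/2$. So $p_1\le1/2$.

Regard $R$ as a $4$-Lipschitz function on $SO(d)$ with the Hilbert–Schmidt Riemannian metric. The Ricci curvature of this space is at least $cd$. By the Gaussian isoperimetric comparison [1], the $t$-neighbourhood of a set of measure $\Phi(a)$ has measure at least $\Phi(a+ct\sqrt d)$, where $\Phi$ is the normal distribution function. The $\epsilon/8$-neighbourhood of $\{R>r+\epsilon\}$ lies in $\{R>r+\epsilon/2\}$. Also $\Phi(y-b)\le e^{-b^2/2}\Phi(y)$ for $y\le0\le b$. It follows that
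$$p_2\le e^{-c\epsilon^2d}p_1\le e^{-cC_1k^2}p_1.$$
On the other hand, Lemma 3.1(a) and Theorem 1.7 give
$$0\le\mathbb E\log\frac{\operatorname{vr}(\pi_EA)}r\le-ck^{-12}(p_1-p_2)+p_2\log4.$$
For large $C_1$ these two inequalities force $p_1=0$. So Theorem 1.7 applies to almost every projection, and Lemma 3.1(b) shows that $A$ is a ball of radius $r$. ∎

### 3.3 Most of the volume lies in one ball

To reach the nearly linear range, we increase $k$ and $d$ together, one unit at a time.

**Running assumption 3.6.** In Sections 3.3 and 3.4, $d$ exceeds a large absolute constant and
$$d^{1/7}\le k\le\frac d{C_0\ell^2},\qquad\text{where }\ell=\log d.$$
We put $\delta=\sqrt{\ell/d}$. The absolute constant $C_0\ge1$ is chosen at the end of Section 3.4, and the constants appearing before then do not depend on it.

**Lemma 3.7.** *Let $X\subset\mathbb R^d$ be compact and $K_k$-free, with $\lambda_d(X)\ge d^{-10}\lambda_d(B)$. There are a point $o$ and a measurable map $y:\mathbb S^{d-1}\to\mathbb R^d$ such that $\mu\{v:y(v)\notin X\}\le d^{-3}$ and, for all $v$,*
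$$|y(v)-o-rv|\le C\delta,\qquad|y(v)-o|\ge r-C\delta^2.$$

*Proof.* Apply Lemma 2.1 to $X$. Here $\Theta\ge d^{-12}r^{d-1}$. Put $z(u)=x(u)-ru$, and let $u,u'$ be the first two vertices of a random simplex. With probability at least $\binom k2^{-1}$ we have $|x(u)-x(u')|\le2$. By Lemma 2.1(b) with $s=r-C\delta^2$, the vector $w=z(u)-z(u')$ satisfies $\langle w,u-u'\rangle\ge-C\delta^2$, except with probability $d^{-2}$. Since
$$|x(u)-x(u')|^2=4+2r\langle w,u-u'\rangle+|w|^2,$$
the symmetric event $|z(u)-z(u')|\le C\delta$ has probability at least $k^{-2}$.

We transfer this to independent pairs. Let $u_0,\dots,u_4$ be a stationary random walk with transition operator $T_{\gamma_0}$. Let $T$ be the self-adjoint operator obtained by restricting the transitions to the above event. By Cauchy–Schwarz, all four steps belong to the event with probability
$$\langle1,T^41\rangle\ge\langle1,T^21\rangle^2\ge\langle1,T1\rangle^4\ge k^{-8}.$$
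The inner products $q_i=\langle u_0,u_i\rangle$ evolve by
$$q_{i+1}=\gamma_0q_i+\sqrt{(1-\gamma_0^2)(1-q_i^2)}\,W_i,$$
with independent copies $W_i$ of $W$. As $|\gamma_0|^4\le\delta$, we have $|q_3|\le1/2$ and $|q_4|\le C\delta$, except with probability $d^{-9}$.

When $|q_3|\le1/2$, the conditional density of $q_4$ is at most $C\sqrt d$. The inner product of two independent unit vectors has density at least $d^{-C}$ on the range of $q_4$ just found. By rotation invariance, the law of $(u_0,u_4)$, restricted to the non-exceptional event, is therefore at most $d^C\mu\otimes\mu$. Consequently
$$(\mu\otimes\mu)\{|z(u)-z(u')|\le C\delta\}\ge d^{-C}(k^{-8}-d^{-9}).$$

By Fubini's theorem there is a point $o$ such that $|z(u)-o|\le C\delta$ on a set $U$ of measure at least $d^{-C}$. By Lemma 2.1(a), after discarding at most half of $U$, we also have $|x(u)-o|\ge r-C\delta^2$ on $U$.

By concentration, all $v$ outside a set of measure $d^{-3}$ are within $C\delta$ of a point $u$ in a fixed countable dense subset of $U$. For these $v$, put $y(v)=x(u)$ with the first such $u$. For the others, put $y(v)=o+rv$. ∎

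**Lemma 3.8.** *If $A\subset\mathbb R^d$ is compact and $K_k$-free and $\lambda_d(A)\ge\lambda_d(B)$, then there is a point $o_1$ with*
$$\lambda_d\big(A\setminus D(o_1,r+C\delta^2)\big)\le d^{-10}\lambda_d(B).$$

*Proof.* Apply Lemma 3.7 to $A$ to obtain $o_1,y_1$. Let $L$ be a large constant, and suppose that $X=\{x\in A:|x-o_1|\ge r+L\delta^2\}$ has measure at least $d^{-10}\lambda_d(B)$. Apply Lemma 3.7 to $X$ to obtain $o_2,y_2$. The constants below do not depend on $L$. For $a=1,2$ write
$$\xi_a(v)=y_a(v)-o_a-rv,\qquad f_a(v)=\langle\xi_a(v),v\rangle.$$
Then $|\xi_a|\le C\delta$ and $f_a\ge-C\delta^2$.

Take any unit vectors $v_1,\dots,v_k$, with inner products $\gamma_{ij}$, and rotate them at random. By concentration and a union bound, some rotation satisfies, for all $a$ and all $i\ne j$,
$$y_1(v_i)\in A,\qquad y_2(v_i)\in X,$$
$$|\langle o_1-o_2,v_i\rangle|\le C\delta|o_1-o_2|,\qquad|\langle\xi_a(v_i),v_j-\gamma_{ij}v_i\rangle|\le C\delta^2.$$
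For the last bound we condition on $v_i$. Expanding the square, we get
$$|y_a(v_i)-y_b(v_j)|^2\ge2r(1-\gamma_{ij})\big(r+f_a(v_i)+f_b(v_j)\big)+\tfrac12|o_a-o_b|^2-C\delta^2.\tag{3.6}$$

We first show that $|o_1-o_2|\le C\delta$. Choose $e\in\{\pm1\}^k$ with $|\sum e_i|\le1$, put $\theta=C'\delta^2$ for a large constant $C'$, and consider
$$\Gamma=\frac k{k-1}\Big(I-\frac1k\mathbf1\mathbf1^{\mathsf T}\Big)+\theta\Big(I+\frac12\mathbf1\mathbf1^{\mathsf T}-\frac32ee^{\mathsf T}\Big).$$
The diagonal entries of $\Gamma$ are $1$. The other entries are $\gamma_0-\theta$ if $e_i=e_j$, and $\gamma_0+2\theta$ otherwise. At $p+\alpha\mathbf1$ with $p\perp\mathbf1$, its quadratic form is at least
$$|p|^2+\tfrac12\theta k^2\alpha^2-3\theta(k|p|^2+\alpha^2).$$
This is nonnegative, because $k\theta\le C'/\ell\le1/3$. So $\Gamma$ is the Gram matrix of unit vectors $v_i\in\mathbb R^d$.

Rotate them as above. Select $y_1(v_i)$ if $e_i=1$, and $y_2(v_i)$ otherwise. By (3.6) and (1.2), points of the same sign are adjacent when $C'$ is large. Points of opposite signs have squared distance at least $4+\frac12|o_1-o_2|^2-C\delta^2$. Since $A$ is $K_k$-free, $|o_1-o_2|\le C\delta$.

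Now take all $\gamma_{ij}=\gamma_0$ instead. For a rotation as above,
$$r+L\delta^2\le|y_2(v_i)-o_1|=r+f_2(v_i)+O(\delta^2).$$
So $f_2(v_i)\ge(L-C)\delta^2$ for every $i$. For large $L$, (3.6) shows that the points $y_2(v_i)$ form a clique, a contradiction. ∎

### 3.4 From $k-1$ to $k$

The next proof combines eigenvalue bounds for $T_\gamma$ with hypercontractivity. This technique comes from Klartag and Regev [7], and was used by Zakharov [14] for sets avoiding orthogonal frames.

**Lemma 3.9.** *Suppose $\mathfrak V_{d-1,k-1}\le(1+\vartheta)r'^{\,d-1}\omega_{d-1}$, where $\vartheta\ge0$. Let $A\subset\mathbb R^d$ be compact and $K_k$-free, with $\lambda_d(A)=(1+\varepsilon)\lambda_d(B)$ and $0\le\varepsilon\le1$. Then, after a translation of $A$,*
$$\varepsilon+\frac ck\,\frac{\lambda_d(B\setminus A)}{\lambda_d(B)}\le\vartheta+Cd^{-9}.$$

*Proof.* Normalize volume so that $B$ has volume $1$. Let $D_1$ be the ball from Lemma 3.8. It has volume at most $d^C$. So for any unit vector $e$, its part outside the slab $|\langle y-o_1,e\rangle|\le C\delta$ has volume at most $d^{-10}$. In particular, the centroid of $A\cap D_1$ is within $C\delta$ of $o_1$.

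Move this centroid to the origin. Let $Q$ be the part of $A\cap D_1$ inside the slab with $e$ parallel to $o_1$. Then
$$Q\subset D(0,r+C\delta^2),\qquad\lambda_d(A\setminus Q)\le2d^{-10},\qquad\Big|\int_Qy\,dy\Big|\le Cd^{-10}.\tag{3.7}$$
Put $\Delta=\lambda_d(Q\triangle B)\le3$. If $\Delta\le d^{-9}$, the conclusion is immediate, so assume $\Delta>d^{-9}$.

Use Notation 3.3 with $n=d$ and $\sigma=\Delta/4$. The part of $Q$ outside $D(0,s)$ has volume at least $\Delta/4-d^{-10}$. By (3.7), the set $U$ of its directions therefore has $\mu(U)\ge d^{-C}$. By Fact 3.4, $\Psi(\sigma,u)\le1+\vartheta$ on $U$.

Let $I=\{\tau:d^{-10}\le1+\tau\le d^C\}$, with the exponent large enough that $\phi_\tau=0$ to the right of $I$. For $\tau\in I$ and $\sigma\in[0,1]$, the quantities $s-r$, $t-r$ and $\gamma-\gamma_0$ are all $O(\ell/d)$. By (3.2), the derivatives of $\log\partial_\tau\beta$ in $s$ and in $t$, and the derivative of $\log\beta$ in $s$, lie between $cd/k$ and $Cd/k$. So $\partial_\tau\beta$ is increasing in $\tau$. Using also (3.3), we obtain
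$$\partial_\tau\beta=1+O(\ell/k),\quad\partial_\tau\beta(\sigma,0)\ge1,\quad\beta(\sigma,0)\ge1+c\sigma/k,\quad\beta\le2(1+\tau).\tag{3.8}$$
By the last bound, the values of $\tau$ to the left of $I$ contribute $O(d^{-10})$ to (3.1). Averaging (3.1) against $w=\mathbf1_U/\mu(U)$ gives
$$\vartheta\ge\frac{c\Delta}k+\sum_{j\ge0}E_j-Cd^{-10},\qquad E_j=\int_I\partial_\tau\beta\;G_j(\gamma)\,\langle\Pi_jw,\Pi_j\phi_\tau\rangle\,d\tau.\tag{3.9}$$

A spherical harmonic $Y$ of degree $j$ satisfies $\|Y\|_q\le(q-1)^{j/2}\|Y\|_2$ for $q\ge2$, see [2]. By duality, $\|\Pi_jf\|_2\le\ell^{j/2}\|f\|_{\ell/(\ell-1)}$. Since $|\phi_\tau|\le1$ and $\int_I\|\phi_\tau\|_1\,d\tau\le\Delta$, Hölder's inequality gives
$$\begin{gathered}\|\Pi_jw\|_2\le\ell^{j/2}\mu(U)^{-1/\ell}\le C\ell^{j/2},\\ \int_I\|\Pi_j\phi_\tau\|_2\,d\tau\le\ell^{j/2}|I|^{1/\ell}\Delta^{1-1/\ell}\le C\ell^{j/2}\Delta.\end{gathered}\tag{3.10}$$
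Put $\nu=k^{-2}+d^{-1}\le2d^{-2/7}$. We estimate the terms of (3.9) by degree.

*Degree $0$.* The mean $\mathbb E\phi_\tau$ is nonnegative for $\tau>0$ and nonpositive for $\tau<0$. As $\partial_\tau\beta$ is increasing,
$$E_0\ge\partial_\tau\beta(\sigma,0)\int_I\mathbb E\phi_\tau\,d\tau\ge\varepsilon-Cd^{-10}.$$

*Degree $1$.* By (3.8), $\gamma\,\partial_\tau\beta=\gamma_0t/r+O(\nu\ell)$. Since $\|\Pi_1f\|_2=\sqrt d\,|\mathbb E[f(v)v]|$, the moment bound in (3.7) gives $\|\Pi_1\int_It\phi_\tau\,d\tau\|_2\le Cd^{-19/2}$. By (3.10), then, $|E_1|\le C\nu\ell^2\Delta+Cd^{-9}$.

*Higher degrees.* By (3.4), $|\sum_{j\ge J}E_j|\le C_J\nu^{J/2}\|w\|_2|I|$. This is at most $d^{-9}$ for a large absolute constant $J$. For $2\le j<J$, (3.4) and (3.10) give $|E_j|\le C(\nu\ell^2)^{j/2}\Delta\le C\nu\ell^2\Delta$.

Altogether,
$$\vartheta\ge\varepsilon+(c/k-C\nu\ell^2)\Delta-Cd^{-9}.$$
We have $k\nu\ell^2\le\ell^2d^{-1/7}+1/C_0$. So for large $C_0$ and $d$, the bracket is at least $c/(2k)$. As $\lambda_d(B\setminus A)\le\Delta$, the lemma follows. ∎

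### 3.5 Conclusion of the proof

Lemma 3.5 covers all $k$ below any fixed bound, so let $k$ be large. By Lemma 3.1 it suffices to treat $d=\lceil8C_0k\log^2k\rceil$. Note that $4k\le d\le k^2$.

Put $j_0=\lceil d^{1/7}\rceil$, and for $j_0\le j\le k$ put $d_j=d-k+j\in[d/2,d]$. The pair $(d_{j_0},j_0)$ is rigid by Lemma 3.5. Every pair $(d_j,j)$ satisfies Running assumption 3.6. Lemma 3.9 therefore gives, by induction on $j$,
$$\mathfrak V_{d_j,j}\le\big(1+C(j-j_0)d^{-9}\big)\,r_j^{d_j}\omega_{d_j}.$$
The condition $\varepsilon\le1$ is harmless here, since a larger counterexample could be scaled down.

Now let $A\subset\mathbb R^d$ be compact and $K_k$-free with $\operatorname{vr}(A)\ge r$. By Lemma 3.9 with $\vartheta=Ckd^{-9}$, after a translation,
$$\lambda_d(B\setminus A)\le Ck^{-7}\lambda_d(B).$$
If $A$ had a point outside $D(0,r_{k+\eta})$, Lemma 3.2 would give $\lambda_d(B\setminus A)\ge ck^{-5}\lambda_d(B)$. This is impossible for large $k$, so $A\subset D(0,r_{k+\eta})$. Theorem 1.7 now applies to every $4k$-dimensional projection of $A$. By Lemma 3.1(b), $A$ is a ball of radius $r$. ∎

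## 4 Proof of Theorem 1.7

We induct on $k$, using only the tools of Section 3.1. In the spirit of Fuglede [5], we expand around the ball and remove translations by fixing the centroid. We shall choose a small absolute constant $\kappa$, and then $\eta$ much smaller than $\kappa$. The constants $C$ depend on neither.

**Reduction to a star-shaped set.** Put $R_0=r_{k+\eta}$, so that $R_0^2-r^2\le2\eta/k^2$. Let $Q\subset D(o,R_0)$. Enlarge $Q$ to an inclusion-maximal $K_k$-free subset of this ball. The new set is closed, and its volume and circumradius are no smaller. So we may assume that $Q$ is maximal. We may also assume $\lambda_m(Q)\ge(1-\eta/k)\lambda_m(B)$, since otherwise the conclusion holds for any $c\le\eta$.

By (1.1), no point $y$ with $|y-o|^2\le kr^2-(k-1)R_0^2$ belongs to a $k$-clique in $D(o,R_0)$. Hence $Q\supset D(o,r-C\eta/k)$. Moreover $(R_0/r)^m\le1+C\eta/k$, so $Q\triangle D(o,r)$ has volume at most $C(\eta/k)\lambda_m(B)$. The centroid of $Q$ is therefore within $C\eta/k$ of $o$.

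**Running assumption 4.1.** The centroid of $Q$ is the origin.

Now $D(o,R_0)\subset D(0,3/2)$. Let $y\in Q$ and $0\le\alpha\le1$. By convexity of the distance, any point of $D(o,R_0)$ adjacent to $\alpha y$ is adjacent to $y$. So maximality implies $\alpha y\in Q$. Let $\rho$ be the radial function of $Q$, and put $g=(\rho/r)^m-1$. Then
$$|g|\le C\eta\le\kappa/2,\qquad\lambda_m(Q)=(1+\mathbb Eg)\lambda_m(B).$$
The centroid condition says that $\Pi_1(1+g)^{1+1/m}=0$. By Taylor's formula,
$$\|\Pi_1g\|_2\le\|g^2\|_2\le\kappa\|g\|_2.\tag{4.1}$$
From now on we use Notation 3.3 with $n=m$ and $|\sigma|,|\tau|\le\kappa$.

**Lemma 4.2.** *If $-\kappa<\sigma<g(u)$, then $\Psi(\sigma,u)\le1$.*

*Proof.* By Fact 3.4, $Z=Z(\sigma,u)$ is $K_{k-1}$-free. For $k=3$ we apply Theorem 1.1.

Let $k\ge4$. Put $x=su\in Q$ and $\alpha=2/R_0^2-1>0$. For $y\in Q\cap S(x,2)$,
$$\begin{aligned}|(y-o)+\alpha(x-o)|^2&=(1+\alpha)|y-o|^2+\alpha(1+\alpha)|x-o|^2-4\alpha\\&\le4-4/R_0^2=r_{k-1+\eta}^2.\end{aligned}$$
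So $Z$ and all its projections have circumradius at most $r_{k-1+\eta}$, with the same $\eta$. By induction, its projections of dimension $4(k-1)$ have volume radius at most $r'$. Lemma 3.1(a) gives $\operatorname{vr}(Z)\le r'$. ∎

**Lemma 4.3.** *With $\mathcal L=\mathrm{Id}+(k-1)T_{\gamma_0}$, we have*
$$k\,\mathbb Eg+\kappa^{-1}\langle g,\mathcal Lg\rangle\le C\|g\|_2^2.$$

*Proof.* On the square $|\sigma|,|\tau|\le\kappa$, the function $\gamma$ has $C^4$-norm $O(1/k)$, and $|\gamma|\le2/3$. Since $m=4k$, the first formula in (3.2) shows that $\beta-(1+\tau)$ also has $C^4$-norm $O(1/k)$. Consider the operators
$$N(\sigma,\tau)=\partial_\tau\beta\;T_\gamma$$
on $L^2(\mu)$. By (3.5), their partial derivatives of orders $1$, $2$ and $3$ exist, are strongly continuous, and have norm $O(1/k)$.

Define $g_\tau=(g-\tau)_+$ for $\tau>0$ and $g_\tau=(\tau-g)_+$ for $\tau<0$. Then $0\le g_\tau\le|g|$ and $\int g_\tau\,d\tau=g^2/2$. We have $\phi_\tau=\mathbf1_{\{0<\tau\le g\}}-\mathbf1_{\{g<\tau\le0\}}$. Integrating by parts in (3.1), we get $\Psi(\sigma,\cdot)=\beta(\sigma,0)+F(\sigma)$ in $L^2$, where
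$$F(\sigma)=N(\sigma,0)g+\int_{-\kappa}^{\kappa}\partial_\tau N(\sigma,\tau)g_\tau\,d\tau.$$
The $L^2$-valued function $F$ is of class $C^2$, and $\|F'\|_2,\|F''\|_2\le C\|g\|_2/k$. It therefore has a version that, for almost every $u$, is $C^1$ in $\sigma$ with derivative bounded by
$$H(u)=|F'(0)(u)|+\int_{-\kappa}^\kappa|F''(\sigma)(u)|\,d\sigma.$$
Here $\|H\|_2\le C\|g\|_2/k$.

By Lemma 4.2, Fubini's theorem and continuity, $\beta(\sigma,0)+F(\sigma)(u)\le1$ holds at $\sigma=g(u)$ for almost every $u$. By (3.3), $\beta(g,0)=1+a_0g+O(g^2/k)$ and $N(0,0)=(k-1)a_0T_{\gamma_0}$. So, almost everywhere,
$$a_0\mathcal Lg+V\le\frac Ckg^2+|g|H,\qquad\text{where }V=\int_{-\kappa}^\kappa\partial_\tau N(0,\tau)g_\tau\,d\tau.\tag{4.2}$$
Because $T_\gamma$ preserves means,
$$|\mathbb EV|=\Big|\int_{-\kappa}^\kappa\partial_\tau^2\beta(0,\tau)\,\mathbb Eg_\tau\,d\tau\Big|\le\frac Ck\|g\|_2^2.$$
Also $\|V\|_2\le C\kappa\|g\|_2/k$.

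Multiply (4.2) by the weight $1+g/\kappa\in[0,2]$ and integrate. This gives
$$a_0\big(\mathbb E\mathcal Lg+\kappa^{-1}\langle g,\mathcal Lg\rangle\big)\le\frac Ck\|g\|_2^2.$$
Since $\mathbb E\mathcal Lg=k\,\mathbb Eg$ and $a_0\ge1/k$, the lemma follows. ∎

*Proof of Theorem 1.7.* The operator $\mathcal L$ has eigenvalue $k$ in degree $0$ and eigenvalue $0$ in degree $1$. By (3.4), its other eigenvalues are at least
$$1-\frac1{k-1}-\frac{k-1}{4k-1}\ge\frac14.$$
With (4.1), this gives $\langle g,\mathcal Lg\rangle\ge\|g\|_2^2/8$. If $\kappa$ is a small enough absolute constant, Lemma 4.3 yields
$$\mathbb Eg\le-\frac{\|g\|_2^2}k\le-\frac1k\Big(\frac{\lambda_m(B\setminus Q)}{\lambda_m(B)}\Big)^2.$$
In particular $\lambda_m(Q)\le\lambda_m(B)$. If $R>r$, then $Q$ has a point of norm at least $R$. Lemma 3.2 with $\epsilon=R-r$ then gives $\mathbb Eg\le-ck^{-3}(R-r)^4$, as required. ∎

## 5 Concluding remarks

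### 5.1 The number of edges

For fixed $k\ge3$ and large $d$, Theorem 1.5 determines $\mathfrak E_{d,k}$ within a factor $O_k(\sqrt d)$:
$$\frac{c_k}{\sqrt d}\Big(\frac{4(k-2)}k\Big)^{d/2}\omega_d^2\le\mathfrak E_{d,k}\le\frac12\Big(\frac{4(k-2)}k\Big)^{d/2}\omega_d^2.$$
Neighbourhoods are $K_{k-1}$-free, so $\mathfrak E_{d,k}\le\frac12\mathfrak V_{d,k}\mathfrak V_{d,k-1}$, which is the upper bound.

For the lower bound, take two independent uniform points of $B$. They are adjacent if their norms exceed $r-1/d$ and their directions have inner product below $\gamma_0-C/d$. This happens with probability at least $c_kd^{-1/2}(1-\gamma_0^2)^{d/2}$. We do not determine $\mathfrak E_{d,k}$ exactly.

### 5.2 Large cliques in a fixed dimension

It is conjectured in [4] that $\mathfrak V_{d,k}=(k-1)\omega_d$ for $d\le4$. The planar case is stated as a theorem in the arXiv version of [12], but the proof there assumes $k-1$ points at mutual distances greater than $4$.

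The formula fails for every $d\ge2$ once $k$ is large. Let $\varrho_d<1$ be the sphere packing density. Cliques in a ball of radius $R$ have order at most $(\varrho_d+o(1))R^d$, so $\mathfrak V_{d,k}\ge(\varrho_d^{-1}-o(1))k\omega_d$ as $k\to\infty$.

### 5.3 The threshold dimension

By Lemma 3.1, for each $k$ there is a threshold $d_0(k)$ such that, for $d\ge2$, the pair $(d,k)$ is rigid exactly when $d\ge d_0(k)$. We have shown that
$$(k-2)\log4<d_0(k)\le\lceil Ck\log^2k\rceil.$$
We have not computed $C$, and our proof does not settle specific small dimensions such as $d=3,4,5$ for triangles.

**Problem 5.1.** Is $d_0(3)=5$? Is $d_0(k)=(\log4+o(1))k$?
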